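\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ob}{\overline{\Omega}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Wright--Fisher mean field games under weak mutation]
{Mean field games with Wright--Fisher common noise under arbitrarily weak mutation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Wright--Fisher common noise is known to restore uniqueness in finite state mean field games if it is combined with a large drift pointing into the simplex. We determine how much drift is needed. First we show that any positive drift suffices, whatever the data, the time horizon and the intensity of the noise: the master equation has a unique Lipschitz solution and the equilibrium is unique in law. The boundary is allowed to be attainable. Then we show that the noise alone does not suffice, by exhibiting a smooth two-state game which has two equilibria from every interior initial distribution. The estimates are obtained by imposing an invariance condition on the simplex through a penalization which does not affect the constants.
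\end{abstract}

\section{Introduction}

Mean field games, introduced by Lasry and Lions \cite{LL} and by Huang, Caines and Malham\'e \cite{HCM}, describe Nash equilibria in large populations of small agents. On long time horizons, uniqueness of the equilibrium usually rests on some monotonicity of the costs (see \cite{BLL}, \cite{CPF} for finite state spaces). Without monotonicity there may be several equilibria and the master equation may develop shocks, already for two states \cite{CDFP}. A central question of the theory is whether a noise common to all the agents can remove this defect. Positive answers were given in \cite{FT} for linear quadratic models and in \cite{D} with an infinite dimensional forcing.

For games with $d$ states, the reference model is due to Bayraktar, Cecchin, Cohen and Delarue \cite{BCCD1}. The distribution $P_t$ of the population is a Wright--Fisher diffusion,
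\begin{equation}\label{sde}
\begin{split}
dP^j_t={}&\sum_{i\ne j}\Big[P^i_t\big(\mu_{ij}(P_t)+\alpha_{ij}(t)\big)-P^j_t\big(\mu_{ji}(P_t)+\alpha_{ji}(t)\big)\Big]dt\\
&+\sum_{k\neq j}\sqrt{2\nu P^j_tP^k_t}\,dW^{jk}_t .
\end{split}
\end{equation}
Here $W^{jk}=-W^{kj}$, $j<k$, are independent Brownian motions and $\nu>0$ is the intensity of the noise. The agents choose the transition rates $\alpha_{ij}$ at a quadratic cost, while the $\mu_{ij}$ are uncontrolled rates, which we call \emph{mutation rates}. The master equation is a quasilinear system on the simplex:
\begin{equation}\label{master}
\begin{cases}
\partial_tU^i+\cA U^i+\big(b(p,U)+2\nu(e_i-p)\big)\cdot DU^i+H^i(t,p,U)=0,\\
U^i(T,p)=g^i(p),\qquad i=1,\dots,d.
\end{cases}
\end{equation}
The Kimura operator $\cA=\nu\sum_{j,k}(p_j\delta_{jk}-p_jp_k)\partial^2_{jk}$ degenerates at the boundary. The drift $b$ and the Hamiltonian $H$ are defined in \eqref{bH} below.

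The main theorem of \cite{BCCD1} states that \eqref{master} has a smooth solution, and that the equilibrium is unique, if $\mu_{ij}(p)=\varphi(p_j)$ and $\varphi$ exceeds near the origin a large threshold, which depends on the noise and on the data. A strong repulsion from the boundary is also assumed in the later works on the limit of $N$-player games \cite{BCCD2} and on selection by vanishing noise \cite{CD}. Uniqueness is therefore obtained for a game in which rare states are heavily repopulated by an external mechanism. To our knowledge it has remained open whether this is necessary, and whether the noise can restore uniqueness by itself.

We answer both questions. Let $\kappa\ge0$ be the least rate at which mutations feed an empty state. We prove the following.
\begin{itemize}
\item[(a)] If $\kappa>0$, system \eqref{master} has a unique solution which is Lipschitz continuous on the closed simplex and classical in its interior. No relation is required between $\kappa$, $\nu$, $T$ and the costs.
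\item[(b)] If $\kappa>0$, the game has an equilibrium from every initial distribution, and this equilibrium is unique in law. If $\kappa\ge\nu$ and the initial distribution is interior, it is pathwise unique.
\item[(c)] Without mutations, uniqueness can fail. For every $\nu>0$ there is a two-state game with smooth costs which has two equilibria from every interior initial distribution.
\end{itemize}
In particular, every game of this class becomes uniquely solvable after a perturbation in which both the noise and the added rates are arbitrarily small.

Our starting point is the work of Porretta and Ricciardi \cite{PR} on mean field games in invariant domains. They observe that an inequality between drift and diffusion near the boundary makes minus the logarithm of the distance a supersolution. Then no boundary condition is needed, and multiplication of variables can be carried out as if there were no boundary, also in domains with corners. For a drift $B$ on the simplex their condition reads
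\begin{equation}\label{inv0}
B_j(t,p)\ge\nu-Cp_j,\qquad j=1,\dots,d.
\end{equation}
This is guaranteed when $\kappa\ge\nu$, but not for weaker mutations, which let the population reach the boundary. We enforce \eqref{inv0} by adding a drift in a thin boundary layer, and we prove two estimates which do not depend on the width of the layer. The first is a H\"older estimate, which uses only $\kappa>0$ and a bound on the drift. The second is a Lipschitz estimate. It holds because the added drift contracts the total variation distance, while the noise, read along an optimal coupling of two distributions, is elliptic in that distance.

Several ingredients have precedents. H\"older estimates for operators with this kind of degeneracy and measurable coefficients are due to Daskalopoulos and Lee \cite{DL} and, in the presence of corners, to Zhang and Du \cite{ZD}. We include a short proof of the version that we need. The use of a strictly concave modulus goes back to Ishii and Lions \cite{IL}, and its link with couplings is explained in \cite{PP}. The Schauder theory of Kimura operators \cite{EM}, on which \cite{BCCD1} relies, is not used here. In the example (c), the master equation resembles the equation for the cumulated mass in the radial Keller--Segel model, and we use a subsolution of the type introduced by J\"ager and Luckhaus \cite{JL}.

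The paper is organized as follows. Section 2 contains the assumptions, the main statements and the definition of the game. In Section 3 we prove the estimates under the invariance condition, and in Section 4 we solve the master equation. Section 5 deals with equilibria and Section 6 with the game without mutations. An It\^o formula is proved in the Appendix.

\section{Preliminaries: assumptions and examples}

We fix $d\ge2$ and $\nu,T>0$, and set
$$
\Omega=\Big\{p\in\R^d:\ p_j>0,\ \sum_jp_j=1\Big\},\qquad Q_T=[0,T)\times\Omega .
$$
The vertices of the simplex $\Ob$ are $e_1,\dots,e_d$. Derivatives are taken along the tangent space $E=\{v:\sum_jv_j=0\}$. For an $E$-valued field $B$ we write $L_B=\cA+B\cdot D$. We shall use the identities
\begin{equation}\label{A}
\begin{split}
\cA u(p)&=\nu\sum_jp_j\,D^2u(p)(e_j-p,e_j-p),\\
L_B\,\chi(p_j)&=\nu p_j(1-p_j)\chi''(p_j)+B_j\,\chi'(p_j).
\end{split}
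\end{equation}
The total variation distance is $\rho(p,q)=\frac12\sum_j|p_j-q_j|$. The letter $C$ denotes constants whose value may change. We use freely the classical $W^{1,2}_r$, gradient and Schauder estimates for uniformly parabolic equations \cite{Lie}.

\begin{defn}
A function is \emph{regular} if it is continuous on $[0,T]\times\Ob$, Lipschitz continuous in $p$ uniformly in $t$, and of class $C^{1,2}$ in $Q_T$. A regular solution is required to satisfy its equation in $Q_T$.
\end{defn}

\subsection{Standing assumptions}
The running costs $f^i$ are H\"older continuous on $[0,T]\times\Ob$. The final costs $g^i$ and the rates $\mu_{ij}\ge0$ are Lipschitz continuous on $\Ob$. Except in Section 6, and unless otherwise stated, we assume that
\begin{equation}\label{M}
\sum_{i\ne j}p_i\,\mu_{ij}(p)\ge\kappa>0\qquad\text{whenever }p_j=0 .
\end{equation}
For $q\in\R^d$ and nonnegative rates $\beta=(\beta_{ij})_{i\ne j}$ we set
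$$
\cB_j(q;p,\beta)=\sum_{i\ne j}\big[q_i(\mu_{ij}(p)+\beta_{ij})-q_j(\mu_{ji}(p)+\beta_{ji})\big].
$$
For $y\in\R^d$ we define $\alpha^*_{ij}(y)=(y^i-y^j)_+$ and
\begin{equation}\label{bH}
\begin{split}
b(p,y)&=\cB(p;p,\alpha^*(y)),\\
H^i(t,p,y)&=f^i(t,p)+\sum_{j\ne i}\Big[\mu_{ij}(p)(y^j-y^i)-\frac12(y^i-y^j)_+^2\Big].
\end{split}
\end{equation}

The particular form of $b$ and $H$ plays no role in the estimates. So we consider, for $U=(U^1,\dots,U^N)$, the general system
\begin{equation}\label{system}
\partial_tU^i+\cA U^i+b^i(t,p,U)\cdot DU^i+F^i(t,p,U)=0,\qquad U^i(T)=G^i,
\end{equation}
under the following conditions.
\begin{itemize}
\item[(S1)] The $E$-valued fields $b^i(t,p,y)$ are bounded, H\"older in $t$ and Lipschitz in $(p,y)$. Moreover $b^i_j(t,p,y)\ge\kappa>0$ whenever $p_j=0$.
\item[(S2)] The functions $F^i(t,p,y)$ are bounded, H\"older in $(t,p)$ and Lipschitz in $y$. The functions $G^i$ are Lipschitz.
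\end{itemize}
Each of these moduli is uniform with respect to the other variables.

\subsection{Short statement of the main results}
The first result concerns the partial differential equations.

\begin{thm}\label{teo1}
Under {\rm(S1)--(S2)}, system \eqref{system} has exactly one regular solution. Under \eqref{M}, the master equation \eqref{master} has exactly one regular solution.
\end{thm}

The second one concerns equilibria, in the sense of Definition \ref{defeq} below.

\begin{thm}\label{teo2}
Assume \eqref{M} and let $U$ be the regular solution of \eqref{master}. For every $p_0\in\Ob$ there exists an equilibrium starting from $p_0$. Every equilibrium $(P,\alpha)$ satisfies
$$
\alpha(t)=\alpha^*(U(t,P_t))\qquad dt\otimes d\mathbb P\text{-a.e.},
$$
and the law of $P$ is uniquely determined by $p_0$.

If $\kappa\ge\nu$ and $p_0\in\Omega$, then for given Brownian motions $W^{jk}$ there is exactly one equilibrium which solves \eqref{sde}, and it is adapted to their filtration.
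\end{thm}

The third one shows that \eqref{M} cannot be dropped.

\begin{thm}\label{teo3}
Let $d=2$, $\mu\equiv0$, $f\equiv0$ and
$$
g^1\equiv0,\qquad g^2(p)=\frac{A\,p_1}{p_1+\tau_*^2},\qquad\text{where }A=2\nu+3,\quad\tau_*=\frac1{2A^2}.
$$
There exists $T_0=T_0(\nu)$ such that, for every $T\ge T_0$ and $p_0\in\Omega$, the game has two equilibria starting from $p_0$, driven by the same Brownian motion and adapted to it, for which the laws of $P$ are different.
\end{thm}

\subsection{Probabilistic interpretation and examples}\label{game}
We now define the game. Condition \eqref{M} is not assumed in this subsection.

An \emph{environment} starting from $p_0$ is a pair $(P,\alpha)$, defined on a filtered probability space satisfying the usual conditions. The rates $\alpha$ are bounded, nonnegative and progressively measurable. The process $P$ is continuous, adapted and $\Ob$-valued, and
\begin{equation}\label{env}
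\begin{split}
&P_t=p_0+\int_0^tB_s\,ds+M_t,\qquad B_s=\cB(P_s;P_s,\alpha(s)),\\
&d\langle M^j,M^k\rangle_t=2\nu(P^j_t\delta_{jk}-P^j_tP^k_t)\,dt,
\end{split}
\end{equation}
where $M$ is a martingale. This is the weak formulation of \eqref{sde}. Notice that $B^j_t\ge-KP^j_t$ for some constant $K$.

\begin{lem}\label{loglem}
Let $X$ be a continuous process in $[0,1]$, with bounded drift $B_t\ge-KX_t$ and quadratic variation $2\nu X_t(1-X_t)dt$. Then, for all $\delta\in(0,1)$,
\begin{equation}\label{log}
\E\int_0^T(B_t+KX_t)\log\frac{1+\delta}{X_t+\delta}\,dt\le1+(\nu+K)T.
\end{equation}
In particular $B_t=0$ a.e. on $\{X_t=0\}$.
\end{lem}

\begin{proof}
Let $\chi(x)=\int_0^x\log\frac{1+\delta}{y+\delta}\,dy$. On $[0,1]$ we have $0\le\chi'\le\log(1/x)$. Hence $0\le\chi\le1$ and $x\chi'\le1$, and also $-x\chi''\le1$. It\^o's formula for $\chi(X_t)$ gives \eqref{log}. The last claim follows as $\delta\to0$.
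\end{proof}

Under \eqref{M} we have $B^j\ge\kappa$ on $\{P^j=0\}$. Therefore every environment satisfies
\begin{equation}\label{interior}
P_t\in\Omega\qquad dt\otimes d\mathbb P\text{-a.e.}
\end{equation}

The noise multiplies the masses of all the agents in a given state by the same factor. For $s\le t$ this factor is
\begin{equation}\label{Gamma}
\Gamma^i_{s,t}=\frac{P^i_t}{P^i_s}\exp\Big(-\int_s^t\frac{B^i_r}{P^i_r}\,dr\Big)\quad\text{if $P^i>0$ on $[s,t]$},
\end{equation}
and $\Gamma^i_{s,t}=0$ otherwise. Clearly $\Gamma^i_{r,s}\Gamma^i_{s,t}=\Gamma^i_{r,t}$. On $\{P^i_s>0\}$ we have $\Gamma^i_{s,t}\le e^{KT}P^i_t/P^i_s$, and $d\Gamma^i_{s,t}=\Gamma^i_{s,t}\,dM^i_t/P^i_t$ until $P^i$ vanishes. So $t\mapsto\Gamma^i_{s,t}$ is a continuous martingale, and
\begin{equation}\label{mean}
\E[\Gamma^i_{s,t}\mid\cF_s]=\mathbf 1_{\{P^i_s>0\}}.
\end{equation}

A representative agent chooses bounded, nonnegative, progressively measurable rates $\beta$. The mass $Q$ of this agent solves
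\begin{equation}\label{Q}
Q^i_t=p^i_0\,\Gamma^i_{0,t}+\int_0^t\Gamma^i_{s,t}\,\cB_i(Q_s;P_s,\beta(s))\,ds .
\end{equation}
By \eqref{mean} and Picard iteration, \eqref{Q} has a unique solution with $\sup_t\E|Q_t|<\infty$. For any $\Lambda>0$, the multiplicative property of $\Gamma$ and Fubini's theorem show that we get an equivalent equation if we replace $\Gamma^i_{s,t}$ by $e^{-\Lambda(t-s)}\Gamma^i_{s,t}$ and $\cB_i$ by $\cB_i+\Lambda Q^i$. For large $\Lambda$ all the coefficients become nonnegative, so $Q\ge0$. The cost of $\beta$ is
$$
J(\beta)=\sum_i\E\Big[Q^i_T\,g^i(P_T)+\int_0^TQ^i_t\Big(f^i(t,P_t)+\frac12\sum_{j\ne i}\beta_{ij}(t)^2\Big)dt\Big].
$$

\begin{defn}\label{defeq}
An environment $(P,\alpha)$ is an \emph{equilibrium} if $J(\alpha)\le J(\beta)$ for all $\beta$.
\end{defn}

When $P$ stays in $\Omega$, \eqref{Q} is the integrated form of
$$
dQ^i_t=\cB_i(Q_t;P_t,\beta(t))\,dt+\frac{Q^i_t}{P^i_t}\,dM^i_t,
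$$
and we recover the game of \cite{BCCD1}. The value given to $\Gamma^i_{s,t}$ on $\{P^i_s=0\}$ is a convention. It is irrelevant under \eqref{M}, because of \eqref{interior}. It is also irrelevant in Theorem \ref{teo3}, see Remark \ref{conv}.

\medskip
\noindent\textbf{Example 1} \emph{(boundary forcing)}. If $\mu_{ij}(p)=\varphi(p_j)$ with $\varphi\ge0$ Lipschitz, as in \cite{BCCD1}, then \eqref{M} only says that $\varphi(0)>0$.

\medskip
\noindent\textbf{Example 2} \emph{(uniform mutations)}. One may take $\mu_{ij}\equiv\kappa$, with $\kappa$ and $\nu$ as small as one wishes and in any ratio.

\section{Estimates under the invariance condition}

In this section $u\in C^{1,2}(Q_T)\cap C([0,T]\times\Omega)$ is a bounded solution of the scalar equation
\begin{equation}\label{lin}
\partial_tu+L_Bu+F=0\quad\text{in }Q_T,\qquad u(T)=G,
\end{equation}
where $G$ is Lipschitz and
\begin{equation}\label{weak}
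|B|\le K,\qquad|F|\le K,\qquad B_j\ge\kappa-Kp_j .
\end{equation}
We also assume the invariance condition
\begin{equation}\label{inv}
B_j\ge\nu-K'p_j,\qquad j=1,\dots,d.
\end{equation}
The constants below depend on $d,\nu,\kappa,K,T,\|u\|_\infty$ and the Lipschitz constant of $G$, \emph{but not on $K'$}.

By \eqref{A} and \eqref{inv}, the function $V(t,p)=-\sum_j\log p_j+dK'(T-t)$ satisfies
\begin{equation}\label{V}
V\ge0,\qquad(\partial_t+L_B)V\le0,\qquad V\to+\infty\ \text{ as }p\to\partial\Omega .
\end{equation}
As in \cite{PR}, subtracting $\eps V$ moves any maximum point into $\Omega$. In particular, the comparison principle holds between bounded subsolutions and supersolutions of \eqref{lin}, with no boundary condition.

\begin{lem}\label{time}
If $u(t',\cdot)$ is $\ell$-Lipschitz for the Euclidean norm, then $|u(t,p)-u(t',p)|\le C(1+\ell)\sqrt{t'-t}$ for all $t\le t'$ and $p\in\Omega$.
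\end{lem}

\begin{proof}
For $\bar p\in\Omega$, $h>0$ and a suitable $C$, the functions
$$
u(t',\bar p)\pm\Big(\ell\sqrt{|p-\bar p|^2+h^2}+C\big(1+\ell+\ell/h\big)(t'-t)\Big)
$$
are a supersolution and a subsolution, and they enclose $u$ at time $t'$. We evaluate them at $p=\bar p$ and choose $h=\sqrt{t'-t}$.
\end{proof}

\subsection{H\"older regularity}
We recall the Harnack inequality of Krylov and Safonov \cite{KS}, \cite[Chapter VII]{Lie}, written for backward equations. Let $\mathcal O\subset(-1,1)^{d-1}$ be open and convex. Let the eigenvalues of $\tilde a$ lie in $[\lambda,1/\lambda]$ and let $|\tilde B|\le1/\lambda$. If $v\ge0$ and $|\partial_sv+\mathrm{tr}(\tilde aD^2v)+\tilde B\cdot Dv|\le e$ in $[0,1)\times\mathcal O$, then
\begin{equation}\label{harnack}
v(s,\xi)\ge c\,v(\tfrac12,\xi')-e/c
\end{equation}
for all $s\in[0,\frac14]$ and all $\xi,\xi'\in\mathcal O$ at distance at least $\lambda$ from $\partial\mathcal O$. Here $c=c(\lambda,d)\in(0,1)$.

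\begin{prop}\label{holder}
There exist $\gamma\in(0,1)$ and $C$ such that $|u(t,p)-u(t,q)|\le C\rho(p,q)^\gamma$ for all $t\in[0,T]$ and $p,q\in\Omega$.
\end{prop}

\begin{proof}
\emph{Step 1: scaling.} Fix $(t_0,\bar p)\in Q_T$. After relabeling we have $\bar p_d\ge1/d$, and we use $p_1,\dots,p_{d-1}$ as coordinates. In this proof the indices $j,k$ are smaller than $d$. For $0<r\le R:=\min(r_0,\sqrt{T-t_0})$ we set
$$
w_j=\bar p_j+r^2,\qquad h_j=r\sqrt{w_j},\qquad\text{so that }r^2\le h_j\le w_j,
$$
$$
\mathcal C_r=\{(t,p):\ t_0\le t\le t_0+r^2,\ p\in\Omega,\ |p_j-\bar p_j|\le h_j\ \text{for all }j\}.
$$
We fix $r_0$ so small that $p_d\ge\frac1{2d}$ in $\mathcal C_r$ and $40Kr_0^2\le\kappa$. We introduce the variables
$$
s=\frac{t-t_0}{r^2},\qquad\xi_j=\frac{p_j-\bar p_j}{h_j},\qquad y_j=\frac{p_j}{w_j}\in(0,2].
$$
In the variables $(s,\xi)$ the operator $r^2(\partial_t+L_B)$ has coefficients
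$$
\tilde a_{jk}=\nu\,\frac{p_j\delta_{jk}-p_jp_k}{\sqrt{w_jw_k}},\qquad\tilde B_j=\frac{rB_j}{\sqrt{w_j}} .
$$
Thus $|\tilde B|\le K$. By the Cauchy--Schwarz inequality, the eigenvalues of $\tilde a$ lie between $\frac\nu{2d}\min_jy_j$ and $2\nu$.

Let $I=\{j:\bar p_j\le4r^2\}$. If $j\notin I$, then $p_j\ge(1-\frac{\sqrt5}4)\bar p_j$ and $w_j\le\frac54\bar p_j$, so $y_j\ge\frac13$ in $\mathcal C_r$. If $j\in I$, then $w_j\le5r^2$ and $p_j\le10r^2$.

\smallskip
\emph{Step 2: a barrier near the faces.} Fix $\theta\in(0,1)$ with $\nu(1-\theta)\le\kappa/2$. For $j\in I$, \eqref{A} and \eqref{weak} give
$$
r^2L_B\,y_j^\theta=\frac{r^2}{w_j}\,\theta y_j^{\theta-1}\big(B_j-\nu(1-\theta)(1-p_j)\big)\ge\frac{\theta\kappa}{20}\,y_j^{\theta-1}.
$$
We define
$$
\psi=\frac14-s-|\xi|^2+\frac1{32d}\sum_{j\in I}(y_j^\theta-2).
$$
Then $\psi\le\frac14-s-|\xi|^2$. With $\sigma=1/(4\sqrt d)$, in $\mathcal C_{\sigma r}$ we have $s\le\sigma^2$ and $|\xi_j|\le\sigma$, hence $\psi\ge\frac18$. Moreover
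$$
r^2(\partial_t+L_B)\psi\ge-C+\frac{\theta\kappa}{640d}\sum_{j\in I}y_j^{\theta-1}.
$$
So there is $\eta\in(0,\frac15)$, independent of $r$ and $(t_0,\bar p)$, such that $(\partial_t+L_B)\psi>0$ at every point of $\mathcal C_r$ where $\min_jy_j<\eta$.

\smallskip
\emph{Step 3: decay of the oscillation.} Let $\Theta(r)$ be the oscillation of $u$ in $\mathcal C_r$. Let $\xi'=(\frac12,\dots,\frac12)$, and notice that $y_j\ge\frac15$ at $\xi'$. One of the two functions $u-\inf_{\mathcal C_r}u$ and $\sup_{\mathcal C_r}u-u$, which we call $v$, satisfies $v(\frac12,\xi')\ge\Theta(r)/2$. We apply \eqref{harnack} in the box $\mathcal O=\{|\xi_j|<1,\ y_j>\eta/2\}$. Since $\partial y_j/\partial\xi_j\le1$, points with $|\xi_j|\le\frac12$ and $y_j\ge\eta$ for all $j$ are at distance at least $\eta/2$ from $\partial\mathcal O$. Hence
$$
v\ge m:=\frac c2\,\Theta(r)-Cr^2\qquad\text{on }\mathcal K=\Big\{s+|\xi|^2\le\tfrac14,\ \min_jy_j\ge\eta\Big\}.
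$$
Suppose that $m>0$. The function $\hat v=v+K(t_0+r^2-t)$ is nonnegative and satisfies $(\partial_t+L_B)\hat v\le0$. Consider $4m\psi-\hat v-\eps V$ on the part of $\mathcal C_r$ where $s+|\xi|^2\le\frac14$. By \eqref{V} it attains its maximum. It is nonpositive on $\mathcal K$ and where $s+|\xi|^2=\frac14$. At all the other points it is a strict subsolution, by Step 2, so it cannot have a maximum there. Letting $\eps\to0$ we get $\hat v\ge4m\psi$, whence
$$
v\ge\frac m2-Kr^2\qquad\text{in }\mathcal C_{\sigma r}.
$$
This is also true if $m\le0$. Therefore $\Theta(\sigma r)\le(1-\frac c4)\Theta(r)+Cr^2$. By iteration, $\Theta(r)\le C(r/R)^{\gamma_0}$ for some $\gamma_0\in(0,1)$.

\smallskip
\emph{Step 4: conclusion.} Let $q\in\Omega$ and $\rho=\rho(\bar p,q)$, which we may assume smaller than $r_0^4$. If $T-t_0\le\sqrt\rho$, Lemma \ref{time} with $t'=T$ gives $|u(t_0,q)-u(t_0,\bar p)|\le C\rho^{1/4}$. Otherwise $R\ge\rho^{1/4}$. Since $h_j\ge r^2$, the point $(t_0,q)$ belongs to $\mathcal C_r$ for $r=\sqrt\rho$, and Step 3 gives the bound $C\rho^{\gamma_0/4}$.
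\end{proof}

\subsection{Lipschitz regularity}
For $\delta\in(0,\frac12)$ we define the penalization
\begin{equation}\label{pen}
\varphi_\delta(x)=\nu\Big(1-\frac x\delta\Big)_+,\qquad c_\delta(p)=\sum_j\varphi_\delta(p_j)(e_j-p).
\end{equation}
Its Lipschitz constant blows up as $\delta\to0$, but it is monotone in the following sense. Let $\varsigma\in\{-1,1\}^d$ satisfy $\varsigma_j=\mathrm{sgn}(p_j-q_j)$ whenever $p_j\ne q_j$. Then
\begin{equation}\label{mono}
\begin{split}
\varsigma\cdot(c_\delta(p)-c_\delta(q))={}&\sum_j\big(\varphi_\delta(p_j)-\varphi_\delta(q_j)\big)(\varsigma_j-\varsigma\cdot q)\\
&-2\rho(p,q)\sum_j\varphi_\delta(p_j)\ \le\ 0,
\end{split}
\end{equation}
because $\varphi_\delta$ is nonincreasing and $|\varsigma\cdot q|\le1$.

\begin{prop}\label{lip}
Assume in addition that $B=B^0+c_\delta$ and that, for some $\gamma\in(0,1]$,
$$
|B^0(t,p)-B^0(t,q)|+|F(t,p)-F(t,q)|\le K_1\,\rho(p,q)^\gamma .
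$$
Then $|u(t,p)-u(t,q)|\le\Lambda\rho(p,q)$, where $\Lambda$ depends also on $K_1$ and $\gamma$, but not on $\delta$ or $K'$.
\end{prop}

\begin{proof}
For $\Lambda\ge1$ let $\omega(\rho)=\Lambda(\rho-\frac14\rho^{1+\gamma/2})$. On $(0,1]$ we have
$$
\frac\Lambda2\le\omega'\le\Lambda,\qquad\rho\,\omega''(\rho)\le-\frac{\Lambda\gamma}8\rho^{\gamma/2}.
$$
We set $u_1=u-\eps V$, $u_2=u+\eps V$ and
$$
\Phi(t,p,q)=u_1(t,p)-u_2(t,q)-\omega(\rho(p,q)).
$$
It is enough to show that $\Phi\le0$ for all $\eps>0$, if $\Lambda$ is large. Suppose not. By \eqref{V}, $\Phi$ has a positive maximum at some $(t,p,q)$ with $p,q\in\Omega$. Necessarily $\rho:=\rho(p,q)>0$ and
\begin{equation}\label{small}
\rho\le4\|u\|_\infty/\Lambda .
\end{equation}
For large $\Lambda$ we thus have $\rho\le\frac12$, and also $t<T$ because $G$ is Lipschitz. Hence $\partial_t\Phi\le0$. Since $(\partial_t+L_B)u_1\ge-F$ and $(\partial_t+L_B)u_2\le-F$, it follows that
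\begin{equation}\label{atmax}
0\le L_Bu_1(t,p)-L_Bu_2(t,q)+K_1\rho^\gamma .
\end{equation}

We first estimate the drift terms. We move the two points to $p+sB(t,p)$ and $q+sB(t,q)$. The right derivative of their distance at $s=0$ is $\frac12\varsigma\cdot(B(t,p)-B(t,q))$, for some $\varsigma$ as in \eqref{mono}. By maximality and \eqref{mono},
\begin{equation}\label{first}
B(t,p)\cdot Du_1(t,p)-B(t,q)\cdot Du_2(t,q)\le C\Lambda\rho^\gamma .
\end{equation}

For the second order terms, let $\pi=(\pi_{jk})$ be a coupling of $p$ and $q$ such that $\sum_{j\ne k}\pi_{jk}=\rho$. Fix $(j,k)$ with $\pi_{jk}>0$, and set $p_s=p+s(e_j-p)$ and $q_s=q+s(e_k-q)$. For small $s$ of either sign, $(1-s)\pi+s\,e_j\otimes e_k$ is a coupling of $p_s$ and $q_s$. Hence
$$
\rho(p_s,q_s)\le\rho+s(\mathbf 1_{j\ne k}-\rho),
$$
with equality at $s=0$. Since $\omega$ is increasing, the $C^2$ function
$$
s\mapsto u_1(t,p_s)-u_2(t,q_s)-\omega\big(\rho+s(\mathbf 1_{j\ne k}-\rho)\big)
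$$
has a local maximum at $s=0$. So
$$
D^2u_1(t,p)(e_j-p,e_j-p)-D^2u_2(t,q)(e_k-q,e_k-q)\le\omega''(\rho)(\mathbf 1_{j\ne k}-\rho)^2 .
$$
We multiply by $\nu\pi_{jk}$, sum over $(j,k)$ and use \eqref{A}. This gives
\begin{equation}\label{second}
\cA u_1(t,p)-\cA u_2(t,q)\le\nu\rho(1-\rho)\,\omega''(\rho)\le-\frac{\Lambda\nu\gamma}{16}\rho^{\gamma/2}.
\end{equation}
From \eqref{atmax}--\eqref{second} we obtain $\nu\gamma\le C\rho^{\gamma/2}$, with $C$ independent of $\Lambda$, $\eps$ and $\delta$. This contradicts \eqref{small} for large $\Lambda$.
\end{proof}

\section{The master equation}

\subsection{Existence of solutions}

\begin{prop}\label{exist}
Under {\rm(S1)--(S2)}, system \eqref{system} has a regular solution which is $\frac12$-H\"older continuous in time.
\end{prop}

\begin{proof}
We first solve the system with $b^i$ replaced by $b^i+c_\delta$. Let $\Omega_k\Subset\Omega$ be smooth domains increasing to $\Omega$, and let $G_k\to G$ be smooth approximations with uniformly bounded Lipschitz constants. We freeze the last argument of $b^i$ and $F^i$ at a continuous function, and solve the resulting linear equations in $\Omega_k$ with data $G_k$ on the parabolic boundary. The solutions are bounded in $W^{1,2}_r$, for all $r<\infty$, independently of the frozen function. Schauder's fixed point theorem then gives a solution of the nonlinear problem in $\Omega_k$, bounded by $\|G_k\|_\infty+T\|F\|_\infty$. By interior estimates, and local barriers at $t=T$, a subsequence converges as $k\to\infty$ to a solution
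$$
U_\delta\in C^{1,2}(Q_T)\cap C([0,T]\times\Omega),\qquad|U^i_\delta|\le\|G\|_\infty+T\|F\|_\infty .
$$

Each $U^i_\delta$ solves \eqref{lin} with $B=B^0+c_\delta$, $B^0=b^i(t,p,U_\delta)$ and $F=F^i(t,p,U_\delta)$. By (S1) we have $b^i_j(t,p,y)\ge\kappa-Cp_j$ for all $y$. Moreover
$$
|c_\delta|\le C,\qquad(c_\delta)_j\ge\varphi_\delta(p_j)-d\nu p_j,\qquad\varphi_\delta(x)\ge\max(0,\nu-\nu x/\delta).
$$
So \eqref{weak} holds uniformly in $\delta$, and \eqref{inv} holds with some $K'=K'(\delta)$.

By Proposition \ref{holder}, $U_\delta$ is H\"older continuous in $p$, uniformly in $\delta$. The same is then true for $B^0$ and $F$. Proposition \ref{lip} gives a uniform Lipschitz bound in $p$, and Lemma \ref{time} gives a uniform $\frac12$-H\"older bound in $t$. Hence a subsequence of $U_\delta$ converges uniformly on $[0,T]\times\Ob$. On a given compact subset of $\Omega$ the field $c_\delta$ vanishes for small $\delta$. By interior estimates, the limit is a regular solution of \eqref{system}.
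\end{proof}

\subsection{Uniqueness of solutions}
When \eqref{inv} fails, the logarithm is no longer a barrier. In the class of regular functions it can be replaced by a power.

\begin{lem}\label{maxpr}
Let $w^1,\dots,w^n$ be regular, with $w^i(T)\le0$, and let $B^1,\dots,B^n$ satisfy the conditions on $B$ in \eqref{weak}. Assume that
$$
(\partial_t+L_{B^i})w^i\ge-C_0\,w^i
$$
at every point of $Q_T$ where $w^i=\max_kw^k>0$. Then $w^i\le0$ for all $i$.
\end{lem}

\begin{proof}
Take $\theta\in(0,1)$ with $\nu(1-\theta)\le\kappa/2$. By \eqref{A} we have $L_{B^i}\,p_j^\theta\ge-K$. So
$$
V_\theta=d-\sum_jp_j^\theta+dK(T-t)
$$
is nonnegative and satisfies $(\partial_t+L_{B^i})V_\theta\le0$ for all $i$. If the claim is false, then for small $\eps$ the maximum of $e^{(C_0+1)t}w^i-\eps V_\theta$ over $i$ and $(t,p)\in[0,T]\times\Ob$ is positive. It is attained at some $t<T$.

It is not attained on $\partial\Omega$. Indeed, a displacement of length $h$ from a boundary point towards the barycenter increases $\sum_jp_j^\theta$ by at least $ch^\theta-Ch$, while it changes $w^i$ by $O(h)$.

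At the maximum point we have $w^i=\max_kw^k>0$, and therefore
$$
0\ge(\partial_t+L_{B^i})\big(e^{(C_0+1)t}w^i-\eps V_\theta\big)\ge e^{(C_0+1)t}w^i>0,
$$
which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo1}]
Let $U,\tilde U$ be regular solutions of \eqref{system} and let $B^i=b^i(t,p,U)$. Since $D\tilde U$ is bounded,
$$
|(\partial_t+L_{B^i})(U^i-\tilde U^i)|\le C\max_k|U^k-\tilde U^k| .
$$
Lemma \ref{maxpr}, applied to the $2N$ functions $\pm(U^i-\tilde U^i)$, gives $U=\tilde U$. Together with Proposition \ref{exist}, this proves the first statement. The same argument gives uniqueness for \eqref{master}, because regular solutions are bounded.

For existence in \eqref{master}, set
\begin{equation}\label{kt}
k(t)=\|g\|_\infty+(T-t)\|f\|_\infty ,
\end{equation}
where the norms include the maximum over $i$. In $b$ and $H$ we truncate each component of $y$ at the levels $\pm k(0)$. By \eqref{M}, the truncated system satisfies (S1)--(S2), so it has a regular solution $U$. From \eqref{bH} we see that $H^i\le f^i$ where $U^i$ is the largest component, and that $H^i\ge f^i$ where it is the smallest one. Lemma \ref{maxpr}, applied to $(U^i-k)_i$ and then to $(-U^i-k)_i$, gives $|U^i|\le k(t)$. So the truncation is not active.
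\end{proof}

\section{The mean field game}

We begin by characterizing equilibria through the value of the representative agent.

\begin{prop}\label{char}
Let $(P,\alpha)$ be an environment; condition \eqref{M} is not needed. There is a bounded progressively measurable process $u$, unique up to modification, such that
\begin{equation}\label{value}
u^i_t=\E\Big[\Gamma^i_{t,T}\,g^i(P_T)+\int_t^T\Gamma^i_{t,s}\,H^i(s,P_s,u_s)\,ds\ \Big|\ \cF_t\Big]
\end{equation}
for all $i$ and $t$. The environment is an equilibrium if and only if, for all $i\ne j$,
\begin{equation}\label{opt}
\alpha_{ij}(t)=\alpha^*_{ij}(u_t)\qquad\text{a.e. on }\{P^i_t>0\}.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: the value process.} Uniqueness follows from \eqref{mean} and Gronwall's lemma. As for \eqref{Q}, we get an equivalent equation if we replace $\Gamma^i_{t,s}$ by $e^{-\Lambda(s-t)}\Gamma^i_{t,s}$ and $H^i$ by $H^i+\Lambda u^i$. Let $k$ be as in \eqref{kt}. For large $\Lambda$, the function $H^i(t,p,y)+\Lambda y^i$ is nondecreasing in each component of $y\in[-k(0),k(0)]^d$. So its modulus is at most $\|f\|_\infty+\Lambda k(t)$ when $\max_j|y^j|\le k(t)$. It follows that Picard iteration for the modified equation preserves the bounds $|u^i_t|\le k(t)$, and it converges.

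\smallskip
\emph{Step 2: verification.} Let $\beta$ be a control and let $Q$ solve \eqref{Q}. We insert \eqref{Q} in the left-hand side below, and use Fubini's theorem and \eqref{value}:
\begin{multline*}
\sum_i\E\Big[Q^i_Tg^i(P_T)+\int_0^TQ^i_tH^i(t,P_t,u_t)\,dt\Big]\\
=p_0\cdot\E u_0+\E\int_0^T\cB(Q_t;P_t,\beta(t))\cdot u_t\,dt .
\end{multline*}
Now $\cB(q;p,\beta)\cdot y=\sum_iq_i\sum_{j\neq i}(\mu_{ij}+\beta_{ij})(y^j-y^i)$. By \eqref{bH},
$$
J(\beta)-p_0\cdot\E u_0=\E\int_0^T\sum_{i\ne j}Q^i_t\Big(\frac12\beta_{ij}^2+\beta_{ij}(u^j_t-u^i_t)+\frac12\alpha^*_{ij}(u_t)^2\Big)dt .
$$
The bracket is at least $\frac12(\beta_{ij}-\alpha^*_{ij}(u_t))^2$, and it vanishes for $\beta_{ij}=\alpha^*_{ij}(u_t)$. Hence $\beta$ is optimal if and only if $\beta_{ij}=\alpha^*_{ij}(u)$ a.e. on $\{Q^i>0\}$.

\smallskip
\emph{Step 3: $Q=P$ when $\beta=\alpha$.} Let $\tilde P^i_t=p^i_0\Gamma^i_{0,t}+\int_0^t\Gamma^i_{s,t}B^i_s\,ds$. We must show that $\tilde P=P$. If $P^i_t=0$ then $\tilde P^i_t=0$. Otherwise only the times $s$ after the last zero of $P^i$ in $[0,t]$ contribute, and for them
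$$
\Gamma^i_{s,t}B^i_s=P^i_t\,\frac d{ds}\exp\Big(-\int_s^t\frac{B^i_r}{P^i_r}\,dr\Big).
$$
Integrating, we find $\tilde P^i_t\le P^i_t$. On the other hand, \eqref{mean} and Lemma \ref{loglem} give
$$
\E\tilde P^i_t=p^i_0+\E\int_0^t\mathbf 1_{\{P^i_s>0\}}B^i_s\,ds=\E P^i_t .
$$
So $\tilde P=P$, and Step 2 yields \eqref{opt}.
\end{proof}

Regular solutions are not known to be $C^2$ up to the boundary, and $P$ may reach the boundary. The next lemma, proved in the Appendix, shows that It\^o's formula holds nevertheless.

\begin{lem}\label{ito}
Let $U$ be the regular solution of a system \eqref{system} satisfying {\rm(S1)--(S2)}, and let $(P,\alpha)$ be an environment satisfying \eqref{interior}. Then, on $[0,T]$,
$$
dU^i(t,P_t)=\big(\partial_tU^i+\cA U^i+B_t\cdot DU^i\big)(t,P_t)\,dt+DU^i(t,P_t)\cdot dM_t .
$$
\end{lem}

From now on we assume \eqref{M}, and $U$ is the solution of \eqref{master}. Let $(P,\alpha)$ be any environment. By \eqref{env}, the covariation of $s\mapsto\Gamma^i_{t,s}$ and $U^i(s,P_s)$ is
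$$
2\nu\,\Gamma^i_{t,s}\,(e_i-P_s)\cdot DU^i(s,P_s)\,ds .
$$
Recall that $DU$ is bounded, and that $\Gamma^i_{t,s}\le CP^i_s/P^i_t$. Writing $U_s=U(s,P_s)$, we deduce from Lemma \ref{ito} and \eqref{master} that, on $\{P^i_t>0\}$,
\begin{equation}\label{repr}
\begin{split}
U^i_t=\E\Big[\Gamma^i_{t,T}\,g^i(P_T)&+\int_t^T\Gamma^i_{t,s}\,H^i(s,P_s,U_s)\,ds\\
&+\int_t^T\Gamma^i_{t,s}\big(b(P_s,U_s)-B_s\big)\cdot DU^i(s,P_s)\,ds\ \Big|\ \cF_t\Big].
\end{split}
\end{equation}

\subsection{Existence of equilibria}
The field $\hat b(t,p)=b(p,U(t,p))$ is continuous and points into the simplex. So $\partial_t+L_{\hat b}$ satisfies the positive maximum principle, and the corresponding martingale problem has an $\Ob$-valued solution $P$ starting from $p_0$, by \cite[Theorem 4.5.4]{EK}. With $\alpha(t)=\alpha^*(U_t)$ we obtain an environment, for which the last integral in \eqref{repr} vanishes. In view of \eqref{interior}, the process $u^i_t=U^i_t\mathbf 1_{\{P^i_t>0\}}$ solves \eqref{value}, and \eqref{opt} holds. By Proposition \ref{char}, $(P,\alpha)$ is an equilibrium.

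\subsection{Uniqueness of equilibria}
Let $(P,\alpha)$ be any equilibrium and let $u$ be its value process. By \eqref{opt} we have $B_t=b(P_t,u_t)$ a.e. Set
$$
Y_t=\max_i|u^i_t-U^i_t|\,\mathbf 1_{\{P^i_t>0\}} .
$$
We subtract \eqref{repr} from \eqref{value}. The functions $b$ and $H$ are locally Lipschitz in $y$, the gradient $DU$ is bounded, and \eqref{interior} holds. Hence
$$
Y_t\le C\max_i\E\Big[\int_t^T\Gamma^i_{t,s}\,Y_s\,ds\ \Big|\ \cF_t\Big].
$$
Since $Y$ is bounded, \eqref{mean} and induction give $Y_t\le C\,(C(T-t))^n/n!$ for all $n$. So $Y=0$ and $\alpha=\alpha^*(U(t,P))$ a.e. In particular, $P$ has drift $\hat b(t,P_t)$.

To identify the law of $P$, let $s\in(0,T]$ and let $\phi$ be Lipschitz on $\Ob$. The field $\hat b$ satisfies (S1). By Theorem \ref{teo1} there is a regular solution $\psi$ of $\partial_t\psi+L_{\hat b}\psi=0$ on $[0,s]$ with $\psi(s)=\phi$. Lemma \ref{ito} gives $\E[\phi(P_s)\mid\cF_t]=\psi(t,P_t)$ for $t\le s$. This determines the finite dimensional distributions of $P$.

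Finally, if $\kappa\ge\nu$, then $\hat b$ satisfies \eqref{inv}. By \eqref{V} and It\^o's formula, a solution starting in $\Omega$ never reaches $\partial\Omega$. In $\Omega$, equation \eqref{sde} with drift $\hat b$ has locally Lipschitz coefficients, so it has a unique strong solution. The proof of Theorem \ref{teo2} is complete. \qed

\begin{rem}
For $\kappa<\nu$ we claim uniqueness in law only. Pathwise uniqueness is then a question about the single equation \eqref{sde} with the Lipschitz drift $\hat b$, which we do not address; see \cite{GM} for a discussion.
\end{rem}

\section{The game without mutations}

In this section we prove Theorem \ref{teo3}. We write $p$ for $p_1$ and $P$ for $P^1$, so that $p_0\in(0,1)$, and we set $g(p)=Ap/(p+\tau_*^2)$. The game describes a run: state $1$ is free of charge, and the cost of remaining in state $2$ increases with the fraction of the population which is in state $1$. We fix a Brownian motion $W$ with its augmented filtration.

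\begin{lem}\label{reduce}
Let $u\ge0$ be bounded and progressively measurable, and let $P$ be a $[0,1]$-valued process starting from $p_0$, such that
\begin{align}
dP_t&=(1-P_t)u_t\,dt+\sqrt{2\nu P_t(1-P_t)}\,dW_t,\label{fw}\\
(1-P_t)u_t&=\E\Big[(1-P_T)g(P_T)+\frac12\int_t^T(1-P_s)u_s^2\,ds\ \Big|\ \cF_t\Big]\label{bw}
\end{align}
for all $t$. Then the rates $\alpha_{21}=u$, $\alpha_{12}=0$ define an equilibrium. Moreover $\frac d{dt}\E P_t=(1-p_0)u_0$ at $t=0$.
\end{lem}

\begin{proof}
The nonnegative supermartingale $1-P$ is absorbed at zero. Hence, on $\{P_t<1\}$,
$$
\Gamma^2_{t,s}=\frac{1-P_s}{1-P_t}\exp\Big(\int_t^su_r\,dr\Big).
$$
By \eqref{bw}, the process $(1-P)u$ has a modification which is a semimartingale with drift $-\frac12(1-P)u^2$. Its product with $\exp(\int_t^su_r\,dr)$ then has drift $\frac12(1-P_s)u_s^2\exp(\int_t^su_r\,dr)$. It follows that the pair $(0,u\mathbf 1_{\{P<1\}})$ solves \eqref{value}, since for this pair $H^1=0$ and $H^2=-\frac12u^2$ on $\{P<1\}$. Condition \eqref{opt} is clear. The last claim follows from \eqref{fw}, because $\E[(1-P_t)u_t]$ is continuous in $t$ by \eqref{bw}.
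\end{proof}

\begin{rem}\label{conv}
Here all the costs are nonnegative, and an agent who remains in state $1$ pays nothing. So the value of state $1$ is zero, and leaving that state is never profitable, whatever nonnegative weight is given to an agent who enters an empty state.
\end{rem}

We shall construct two solutions of \eqref{fw}--\eqref{bw} with different values of $u_0$. Both come from the scalar equation
\begin{equation}\label{scalar}
\partial_tz+\nu p(1-p)z''+\big((1-p)z+\varphi(p)-2\nu p\big)z'-\frac12z^2=0 .
\end{equation}
If $z$ solves \eqref{scalar}, and $P$ has drift $(1-P)z(t,P)+\varphi(P)$ and the noise of \eqref{fw}, then It\^o's formula gives
\begin{equation}\label{itoz}
d\big[(1-P_t)z(t,P_t)\big]=-\Big(\frac12(1-P_t)z^2+\varphi(P_t)z\Big)dt+d(\text{local martingale})
\end{equation}
as long as $P$ stays in the interior of the interval where $z$ is defined. We write $\tau=T-t$.

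\subsection{An equilibrium which leaves the boundary}

\begin{prop}\label{upper}
If $T\ge\tau_*$, there is a solution of \eqref{fw}--\eqref{bw} with $u_0\ge2/(1+T)$.
\end{prop}

\begin{proof}
\emph{Step 1: invariant approximations.} We take $\varphi=\varphi_\delta$ from \eqref{pen} in \eqref{scalar}, and truncate $z$ to $[0,A]$ in the two nonlinear terms. The drift is at least $\nu$ at $p=0$ and equals $-2\nu$ at $p=1$. So Theorem \ref{teo1} gives a regular solution $z_\delta$ with $z_\delta(T)=g$. By Lemma \ref{maxpr} we have $0\le z_\delta\le A$, so the truncation is not active. The same lemma gives the comparison between $z_\delta$ and regular subsolutions or supersolutions of \eqref{scalar}: the difference satisfies a linear inequality with the drift of $z_\delta$ and a bounded zero order coefficient.

The function $z_\delta$ is nondecreasing in $p$. Indeed, its drift satisfies \eqref{inv}. If the claim were false, then for small $\eps$ the function
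$$
(z_\delta-\eps V)(t,p)-(z_\delta+\eps V)(t,q)
$$
would have a positive maximum over $p\le q$, attained at some $t<T$ and $0<p<q<1$. There the first term has a local maximum in $p$ and the second has a local minimum in $q$. The equation and \eqref{V} would give $z_\delta(t,p)^2\le z_\delta(t,q)^2$, which is impossible.

Since $\varphi_\delta$ decreases as $\delta\downarrow0$ and $z_\delta'\ge0$, comparison shows that $z_\delta$ also decreases as $\delta\downarrow0$.

\smallskip
\emph{Step 2: a subsolution which becomes discontinuous.} For $0\le\tau<\tau_*$ we set
$$
\zeta=\frac{a\,p}{p+\lambda},\qquad a=A-\frac\tau{\tau_*},\qquad\lambda=(\tau_*-\tau)^2,\qquad y=\frac{\sqrt\lambda}{p+\lambda}.
$$
Then $\zeta=g$ at $\tau=0$, and $2\nu+2\le a\le A$. A direct computation gives
$$
\frac{\partial_\tau\zeta}\zeta=-\frac1{\tau_*a}+2y\le-2A+2y,
$$
$$
\frac{\nu p(1-p)\zeta''+(1-p)\zeta\zeta'}\zeta=(1-p)(a-2\nu)y^2\ge2(1-p)y^2,
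$$
$$
\frac{(\varphi_\delta-2\nu p)\zeta'-\frac12\zeta^2}\zeta\ge-2\nu-\frac A2 .
$$
We have $2y-2(1-p)y^2\le2$. For $p\le\frac12$ this follows from $2y-y^2\le1$, and for $p\ge\frac12$ from $y\le1/(2\sqrt p)\le1$. Since $2+2\nu+\frac A2\le2A$, the function $\zeta$ is a subsolution. It is regular for $0\le\tau\le\tau'$, whenever $\tau'<\tau_*$. Hence $z_\delta\ge\zeta$.

Letting $\tau\uparrow\tau_*$ we find $z_\delta(T-\tau_*,p)\ge2$ for all $p\in(0,1)$, uniformly in $\delta$. For $\tau\ge\tau_*$ we compare with the solution $2/(1+\tau-\tau_*)$, which does not depend on $p$. This gives
\begin{equation}\label{lowerb}
z_\delta(0,p)\ge\frac2{1+T}.
\end{equation}

\smallskip
\emph{Step 3: the limit.} Let $P^\delta$ be the strong solution, starting from $p_0$, of the equation with the Lipschitz drift $(1-p)z_\delta+\varphi_\delta$ and the noise of \eqref{fw}. It never reaches $0$, and it is absorbed at $1$. By the one-dimensional comparison theorem \cite[Chapter VI]{IW}, $P^\delta$ decreases as $\delta\downarrow0$. By Step 1, so does $u^\delta_t=z_\delta(t,P^\delta_t)$. Let $P$ and $u$ be the limits. Since $\varphi_\delta$ is supported in $[0,\delta]$, Lemma \ref{loglem} with $K=0$ gives
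$$
\E\int_0^T\varphi_\delta(P^\delta_t)\,dt\le\frac{1+\nu T}{\log(1/2\delta)}\longrightarrow0 .
$$
So we can pass to the limit in the equation for $P^\delta$ and in \eqref{itoz}, where the local martingale is bounded. We obtain \eqref{fw} and \eqref{bw}, for the continuous modification of $P$. The bound on $u_0$ follows from \eqref{lowerb}.
\end{proof}

\subsection{An equilibrium which is absorbed at the boundary}

\begin{prop}\label{lower}
If $T\ge\tau_1:=8/\nu$, there is a solution of \eqref{fw}--\eqref{bw} with $u_0\le\frac\nu2e^{-\nu(T-\tau_1)/16}$.
\end{prop}

\begin{proof}
\emph{Step 1: Dirichlet approximations.} For small $h>0$, let $\chi_h$ be smooth cut-off functions supported in $(h,1-h)$. We choose them increasing as $h\downarrow0$, and eventually equal to $1$ on each compact subset of $(0,1)$. Let $z^h$ be the classical solution of \eqref{scalar} with $\varphi=0$ in $[h,1-h]$, vanishing at the endpoints, with $z^h(T)=\chi_hg$. By the classical comparison principle,
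$$
0\le z^h\le\min(A,2/\tau),
$$
and $z^h$ increases as $h\downarrow0$. By interior estimates it converges locally uniformly in $[0,T]\times(0,1)$ to a function $z$, which is locally Lipschitz in $p$ uniformly in $t$.

For $\tau\ge\tau_1$ we have $z^h\le\nu/4$, and therefore
$$
\nu p(1-p)(\sqrt p)''+\big((1-p)z^h-2\nu p\big)(\sqrt p)'\le-\frac{\frac\nu8(1-p)+\nu p}{\sqrt p}\le-\frac\nu8 .
$$
It follows that, for $\tau\ge\tau_1$, the function $\frac\nu4(1+\sqrt p)\,e^{-\nu(\tau-\tau_1)/16}$ is a supersolution of the linear equation with drift $(1-p)z^h-2\nu p$. It lies above $z^h$ at $\tau=\tau_1$ and at the endpoints, and $z^h$ is a subsolution of that equation. Hence
\begin{equation}\label{upperb}
z(0,p)\le\frac\nu2\,e^{-\nu(T-\tau_1)/16}.
\end{equation}

\smallskip
\emph{Step 2: the limit.} Let $P$ solve \eqref{fw} with $u_t=z(t,P_t)$, up to the first time $\sigma$ at which it reaches $\{0,1\}$. For $t\ge\sigma$ we set $P_t=P_\sigma$ and $u_t=0$. Then \eqref{fw} holds on $[0,T]$. In the same way we define $P^h$ with $z^h$, we stop it at its exit time $\sigma_h$ from $(h,1-h)$, and we set $u^h_t=z^h(t,P^h_t)$. By \eqref{itoz}, the pair $(P^h,u^h)$ satisfies \eqref{bw} with $\chi_hg$ in place of $g$.

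We claim that, for every $t\in[0,T]$ and $n=1,2$,
\begin{equation}\label{claim}
(1-P^h_t)(u^h_t)^n\longrightarrow(1-P_t)u_t^n\qquad\text{in probability.}
\end{equation}
On $\{t<\sigma\}$ this is the stability of equations with locally Lipschitz coefficients.

Consider the event $\{\sigma\le t,\ P_\sigma=0\}$. Since $z^h\le z$, the comparison theorem gives $P^h\le P$ up to $\sigma_h\wedge\sigma$. So $\sigma_h<\sigma$ on this event, and $u^h_t=0$.

Consider finally $\{\sigma\le t,\ P_\sigma=1\}$. Let $\sigma'$ be the first time at which $P$ reaches $1-\eta$, for small $\eta>0$. On $\{\sigma'\le t\}$ we have $\sigma'<\sigma$, so $P^h_{\sigma'}\to1-\eta$ in probability. Since $1-P^h$ is a nonnegative supermartingale,
$$
\limsup_{h\to0}\E\big[(1-P^h_t)\mathbf 1_{\{\sigma'\le t\}}\big]\le\eta .
$$
Our event is contained in $\{\sigma'\le t\}$ and $\eta$ is arbitrary, so \eqref{claim} is proved.

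Because $g(0)=0$, we have $(1-P_T)u_T=(1-P_T)g(P_T)$. By \eqref{claim} and dominated convergence, $(P,u)$ satisfies \eqref{bw}. The bound on $u_0$ follows from \eqref{upperb}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo3}]
Choose $T_0\ge\max(\tau_*,\tau_1)$ so that
$$
\frac\nu2e^{-\nu(T-\tau_1)/16}<\frac2{1+T}\qquad\text{for all }T\ge T_0 .
$$
By Lemma \ref{reduce}, Propositions \ref{upper} and \ref{lower} provide two equilibria. The functions $t\mapsto\E P_t$ have different derivatives at $t=0$, so the two laws are different.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{ito}]
Let $u=U^i$. It solves \eqref{lin} with $B=b^i(t,p,U)$ and $F=F^i(t,p,U)$. By Proposition \ref{exist} and uniqueness, $B$ and $F$ are H\"older continuous in $(t,p)$, and $B$ is Lipschitz in $p$. We fix $T'<T$.

\smallskip
\emph{Step 1: a bound for second derivatives.} We claim that
\begin{equation}\label{D2}
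|D^2u(t_0,\bar p)|\le\frac{C}{\min_j\bar p_j}\qquad\text{for }t_0\le T',\ \bar p\in\Omega .
\end{equation}
We use the variables of Step 1 in the proof of Proposition \ref{holder}, with
$$
r^2=\min\Big(r_0^2,\ \frac{T-T'}2,\ \frac15\min_j\bar p_j\Big).
$$
Then $I$ is empty. In $[0,1]\times[-1,1]^{d-1}$ the rescaled operator is uniformly parabolic, and its coefficients have H\"older norms bounded independently of $(t_0,\bar p)$.

Let $u_2$ solve $(\partial_t+L_B)u_2=-F$ in $\{0\le s<1,\ |\xi|<1\}$, with zero data on the parabolic boundary. By Schauder's estimates, its first and second derivatives in $\xi$ are bounded by $Cr^2$ in $\{s\le\frac12,\ |\xi|\le\frac12\}$. Since $h_j\ge r^2$, in the original variables we have $|Du_2|\le C$ and $|D^2u_2|\le C/r^2$ in this smaller cylinder.

There the function $u_1=u-u_2$ has a bounded gradient and solves the homogeneous equation. For $l<d$, the derivative $v=\partial_lu_1$ belongs locally to $W^{1,2}_q$ for all $q<\infty$, and it solves
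$$
\partial_tv+L_Bv+\nu\Big(\partial_lv-2\sum_{k<d}p_k\partial_kv\Big)=-\partial_lB\cdot Du_1 .
$$
This equation has the same principal part, a bounded drift and a bounded right-hand side. The interior gradient estimate in the rescaled variables gives $h_k|\partial_kv(t_0,\bar p)|\le C$. This proves \eqref{D2}.

\smallskip
\emph{Step 2: approximation.} For $h\in(0,\frac12)$ let $p^h=(1-h)p+\frac hd(1,\dots,1)$ and $u_h(t,p)=u(t,p^h)$. Then $u_h$ is of class $C^{1,2}$ on $[0,T']\times\Ob$, so It\^o's formula applies to it. The coefficients of $\cA$ are Lipschitz continuous. Hence, by \eqref{D2},
$$
\big|(\partial_t+\cA)u_h(t,p)-[(\partial_t+\cA)u](t,p^h)\big|\le Ch\,|D^2u(t,p^h)|\le\frac{Ch}{h+\min_jp_j}.
$$
The right-hand side is bounded, and it tends to zero for $p\in\Omega$. The functions $Du$ and $(\partial_t+\cA)u=-B\cdot Du-F$ are bounded and continuous in $Q_T$. Thanks to \eqref{interior}, we can let $h\to0$ by dominated convergence, both in the time integral and in the stochastic integral. This gives the formula on $[0,T']$. The integrands in the limit formula are bounded independently of $T'$, and $u$ is continuous, so we conclude by letting $T'\uparrow T$.
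\end{proof}

\begin{thebibliography}{99}

\bibitem{BCCD1} E. Bayraktar, A. Cecchin, A. Cohen, F. Delarue, \emph{Finite state mean field games with Wright--Fisher common noise}, J. Math. Pures Appl. 147 (2021).

\bibitem{BCCD2} E. Bayraktar, A. Cecchin, A. Cohen, F. Delarue, \emph{Finite state mean field games with Wright--Fisher common noise as limits of $N$-player weighted games}, Math. Oper. Res. 47 (2022).

\bibitem{BLL} C. Bertucci, J.-M. Lasry, P.-L. Lions, \emph{Some remarks on mean field games}, Comm. Partial Differential Equations 44 (2019).

\bibitem{CDFP} A. Cecchin, P. Dai Pra, M. Fischer, G. Pelino, \emph{On the convergence problem in mean field games: a two state model without uniqueness}, SIAM J. Control Optim. 57 (2019).

\bibitem{CD} A. Cecchin, F. Delarue, \emph{Selection by vanishing common noise for potential finite state mean field games}, Comm. Partial Differential Equations 47 (2022).

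\bibitem{CPF} A. Cecchin, L. Di Persio, N. Fraccarolo, \emph{A uniqueness result for finite-state mean field games with non-separable Hamiltonian}, arXiv:2607.22537.

\bibitem{DL} P. Daskalopoulos, K.-A. Lee, \emph{H\"older regularity of solutions of degenerate elliptic and parabolic equations}, J. Funct. Anal. 201 (2003).

\bibitem{D} F. Delarue, \emph{Restoring uniqueness to mean-field games by randomizing the equilibria}, Stoch. Partial Differ. Equ. Anal. Comput. 7 (2019).

\bibitem{EM} C. L. Epstein, R. Mazzeo, \emph{Degenerate diffusion operators arising in population biology}, Princeton University Press, 2013.

\bibitem{EK} S. N. Ethier, T. G. Kurtz, \emph{Markov processes: characterization and convergence}, Wiley, 1986.

\bibitem{FT} R. Foguen Tchuendom, \emph{Uniqueness for linear-quadratic mean field games with common noise}, Dyn. Games Appl. 8 (2018).

\bibitem{GM} P. Guasoni, E. Mayerhofer, \emph{Stochastic differential equations on the simplex}, arXiv:2611.27309.

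\bibitem{HCM} M. Huang, P. E. Caines, R. P. Malham\'e, \emph{Large population stochastic dynamic games: closed-loop McKean--Vlasov systems and the Nash certainty equivalence principle}, Commun. Inf. Syst. 6 (2006).

\bibitem{IW} N. Ikeda, S. Watanabe, \emph{Stochastic differential equations and diffusion processes}, 2nd ed., North-Holland, 1989.

\bibitem{IL} H. Ishii, P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990).

\bibitem{JL} W. J\"ager, S. Luckhaus, \emph{On explosions of solutions to a system of partial differential equations modelling chemotaxis}, Trans. Amer. Math. Soc. 329 (1992).

\bibitem{KS} N. V. Krylov, M. V. Safonov, \emph{A certain property of solutions of parabolic equations with measurable coefficients}, Math. USSR-Izv. 16 (1981).

\bibitem{LL} J.-M. Lasry, P.-L. Lions, \emph{Mean field games}, Jpn. J. Math. 2 (2007).

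\bibitem{Lie} G. M. Lieberman, \emph{Second order parabolic differential equations}, World Scientific, 1996.

\bibitem{PP} A. Porretta, E. Priola, \emph{Global Lipschitz regularizing effects for linear and nonlinear parabolic equations}, J. Math. Pures Appl. 100 (2013).

\bibitem{PR} A. Porretta, M. Ricciardi, \emph{Mean field games under invariance conditions for the state space}, Comm. Partial Differential Equations 45 (2020).

\bibitem{ZD} F. Zhang, K. Du, \emph{Krylov--Safonov estimates for a degenerate diffusion process}, Stochastic Process. Appl. 130 (2020).

\end{thebibliography}

\end{document}
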